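\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VK}{\mathbf{VK}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\title{\textbf{Sharp drift conditions for invariant measures of stochastic functional differential equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
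Butkovsky and Scheutzow showed that a stochastic functional differential equation with sublinear drift is ergodic if the drift points inwards on segments of small diameter. We find the critical diameter, including its constant, and remove the growth restriction on the drift. We also show that only segments ending close to their maximal norm need to be checked, and we find the critical distance. Above these thresholds the convergence is exponential, subexponential or polynomial, with the same exponents as without delay. Below them an invariant measure may fail to exist.
\end{abstract}

\section{Introduction}

A non-degenerate diffusion is ergodic if its drift points towards the origin strongly enough outside a ball. This is the Veretennikov--Khasminskii condition; see, e.g., \cite{Ver}. For a stochastic functional differential equation (SFDE)
\begin{equation}\label{sfde}
dX(t)=f(X_t)\,dt+g(X_t)\,dW(t),\qquad X_0=x,
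\end{equation}
where $X_t(s)=X(t+s)$ for $s\in[-r,0]$, the natural analogue is
\begin{equation}\label{inward}
\langle f(x),x(0)\rangle\le-\sigma|x(0)|^\alpha\quad\text{for large }|x(0)|.
\end{equation}
A drift that depends only on $x(-r)$ cannot satisfy \eqref{inward} for all segments $x$. In this article we ask on which segments \eqref{inward} is really needed.

Transition probabilities of an SFDE may be mutually singular \cite{Sch05}, so convergence is measured in a Wasserstein metric. The theory developed in \cite{HMS,Bu,BKS,KS} turns a Lyapunov function into a rate of convergence. In \cite[Theorem 3.3]{Bu} and \cite{KS} such a function is obtained for $\alpha\in[0,1]$ when \eqref{inward} holds for all segments. Existence of invariant measures is also known for a superlinear instantaneous drift \cite{EGS} and for scalar equations with negative feedback \cite{Sch84,BGV}.

The closest work is that of Butkovsky and Scheutzow \cite{BS}, who require \eqref{inward} only on segments of diameter at most $\kappa(|x(0)|)$. They treat two cases: $\alpha=1$ with $|f(x)|\le C(1+\|x\|^\beta)$, $\beta<1$, and $\kappa(z)/z^\beta\to\infty$; and $0<\alpha<1$ with bounded $f$ and $\kappa(z)/\sqrt{\log z}\to\infty$. To our knowledge these conditions have not been improved since.

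We treat every $\alpha\in[0,1]$ and arbitrary growth of the drift. Suppose that $gg^T\le\Lambda I$ and put $\ell(z)=\sqrt{2r\Lambda\log_+(z^{1-\alpha}/\sigma)}$. In dimension $d$, the critical diameter at $|x(0)|=z$ turns out to be the following.
\begin{center}
\begin{tabular}{lll}
bound on $|f(x)|$ & dimension & critical diameter\\ \hline
$K$ & $d=1$ & $\ell(z)$\\
$K$ & $d\ge2$ & $Kr+\ell(z)$\\
$K\|x\|^\beta+K'$, $0<\beta<1$ & $d\ge1$ & $Krz^\beta$\\
$K\|x\|+K'$ & $d\ge2$ & $\min(Kr,2)\,z$\\
none & $d\ge1$ & $2z$
\end{tabular}
\end{center}
The first two entries are exact up to an arbitrarily small additive constant (for $\alpha=1$, when $\sigma$ is small). The others are exact up to a factor arbitrarily close to $1$. In every case one may also disregard the segments with $\|x\|-|x(0)|>\ell(z)+\eps$, and this threshold is exact too.

The last restriction is a pathwise version of Razumikhin's condition from deterministic stability theory \cite[Chapter 5]{HV}; a version in terms of moments is in \cite{Mao}. The main new tool is a scalar process that dominates $|X|$ and jumps upwards whenever the noise oscillates too much. The Lyapunov function is derived from this process instead of being written down explicitly. The passage from the Lyapunov function to the rates follows \cite{HMS,Bu,BKS,KS}, adapted to local assumptions.

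Section 2 states the results. Section 3 gives applications and the counterexamples that prove sharpness. The ergodic theorem is proved in Section 4.

\section{Main results}

Fix $r>0$ and let $\C=C([-r,0],\R^d)$ with the supremum norm $\|\cdot\|$. In \eqref{sfde}, $f\colon\C\to\R^d$, $g\colon\C\to\R^{d\times m}$, and $W$ is an $m$-dimensional Brownian motion with filtration $(\F_t)$. We write $|\cdot|$ for the Euclidean and Frobenius norms and $P_t(x,\cdot)$ for the law of $X_t$. Invariant measures are always probability measures. For a metric $\rho$, let $W_\rho(\mu,\nu)$ be the infimum of $\E\rho(\xi,\xi')$ over all $\xi\sim\mu$, $\xi'\sim\nu$. We write $\mathcal W$ when $\rho(x,y)=\|x-y\|\wedge1$. The discrete metric gives the total variation distance $d_{TV}$.

\begin{Assumption}\label{A1}
The drift $f$ is continuous and bounded on bounded sets, and $g$ is bounded. There are $C,q\ge1$ such that for all $R\ge1$ and $\|x\|,\|y\|\le R$,
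$$
\langle f(x)-f(y),x(0)-y(0)\rangle_++|g(x)-g(y)|^2\le CR^q\|x-y\|^2,\qquad g(x)g(x)^T\ge (CR^q)^{-1}I.
$$
\end{Assumption}

Let $\Lambda$ be a constant with $gg^T\le\Lambda I$, and let $\Lambda_1=\sup|g|^2$. Fix $\alpha\in[0,1]$ and $\sigma>0$, and put
$$
b(z)=\sigma z^{\alpha-1},\qquad \ell(z)=\sqrt{2r\Lambda\log_+(1/b(z))},
$$
$$
D(x)=\sup_{s,t\in[-r,0]}|x(s)-x(t)|,\qquad \Delta(x)=\|x\|-|x(0)|\le D(x).
$$
Given functions $\kappa$ and $\eta$, possibly infinite, we say that $\VK(\kappa,\eta)$ holds if for some $M\ge1$
$$
\langle f(x),x(0)\rangle\le-\sigma|x(0)|^\alpha\quad\text{whenever }|x(0)|\ge M,\ \ D(x)\le\kappa(|x(0)|),\ \ \Delta(x)\le\eta(|x(0)|).
$$

\begin{Assumption}\label{A2}
For some $\eps\in(0,1]$, condition $\VK(\kappa,\ell+\eps)$ holds in one of the following settings, where $K,K'>0$:
\begin{itemize}
\item[\rm(a)] $|f|\le K$ and $\kappa=Kr+\ell+\eps$;
\item[\rm(a$'$)] $d=1$, $|f|\le K$ and $\kappa=\ell+\eps$;
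\item[\rm(b)] $|f(x)|\le K\|x\|^\beta+K'$ with $\beta\in(0,1]$, and $\kappa(z)=(Kr+\eps)z^\beta$;
\item[\rm(c)] $\kappa(z)=(2+\eps)z$, with no growth condition on $f$ (here we set $K=0$).
\end{itemize}
\end{Assumption}

\begin{Theorem}\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold. If $\alpha=0$, suppose that $k_*:=(2\sigma-\Lambda_1)/(2\Lambda)>0$. If $\alpha=1$, suppose that $\sigma\le\sigma_0$, where $\sigma_0>0$ depends only on $\eps,r,d,\Lambda,K$. Then \eqref{sfde} has a unique global strong solution and a unique invariant measure $\pi$, and the following bounds hold for all $x\in\C$, $t\ge0$.
\begin{itemize}
\item[\rm(i)] If $\alpha>0$, then for every $\lambda_1>0$ there are $C,\lambda_2>0$ such that
$$\mathcal W(P_t(x,\cdot),\pi)\le C\exp\bigl(\lambda_1\|x\|^\alpha-\lambda_2t^{\alpha/(2-\alpha)}\bigr).$$
\item[\rm(ii)] If $\alpha=0$, then for every $k<k_*$ there is $C$ such that
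$$\mathcal W(P_t(x,\cdot),\pi)\le C(1+\|x\|)^{2+2k_*}(1+t)^{-k}.$$
\end{itemize}
If $g(x)$ is a function of $x(0)$, the same bounds hold for $d_{TV}$.
\end{Theorem}

For $\alpha=1$ the function $\ell$ is constant, and $\sigma$ can always be decreased at the price of enlarging this constant. So Theorem \ref{T1} contains Theorems 2.1 and 2.2 of \cite{BS}. It also relaxes their global regularity assumptions to local ones, and it does not need a Lipschitz drift for convergence in total variation.

The exponents cannot be improved, even without delay. For (i) see \cite[Section 7.1]{H}. For (ii), take $g=\sqrt\Lambda I$ and $f=f_0$ from \eqref{f0} below. Then $\pi(|x(0)|>R)\asymp R^{-2k_*}$, whereas $\P_0(|X(t)|>\sqrt t\log t)$ decays faster than any power of $t$.

The second theorem shows that the thresholds cannot be lowered.

\begin{Theorem}\label{T2}
Let $g=\sqrt\Lambda I$, $\alpha\in[0,1]$, $\sigma,K,c>0$ and $\eps\in(0,1)$. In each of the following cases there is a globally Lipschitz drift $f$ with the listed properties for which \eqref{sfde} has no invariant measure.
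\begin{itemize}
\item[\rm(i)] $d\ge1$: $|f|\le K$ and $\VK(\infty,\ell-\eps)$, hence also $\VK(\ell-\eps,\infty)$.
\item[\rm(ii)] $d\ge2$: $|f|\le K$ and $\VK(Kr+\ell-\eps,\infty)$.
\item[\rm(iii)] $d\ge1$, $0<\beta<1$, $c<Kr$: $|f(x)|\le K\|x\|^\beta+K'$ and $\VK(cz^\beta,\infty)$.
\item[\rm(iv)] $d\ge2$, $c<\min(Kr,2)$: $|f(x)|\le K\|x\|+K'$ and $\VK(cz,\infty)$.
\item[\rm(v)] $d\ge1$, $c<2$: $\VK(cz,\infty)$.
\end{itemize}
In {\rm(i)} and {\rm(ii)} with $\alpha=1$, we assume that $\sigma$ is sufficiently small.
\end{Theorem}

The counterexamples in \cite[Section 3]{BS} exclude a constant in $\kappa$ that works for all $K$ at once. Theorems \ref{T1} and \ref{T2} identify the constant for each $K$. We do not claim that $\min(Kr,2)$ is optimal when $d=\beta=1$, and we do not treat unbounded $g$.

\medskip
\noindent\textbf{Convention on constants.} In estimates, $C$ and $c$ are positive constants that may change between occurrences. We write $\cl(u)=(u\vee0)\wedge1$.

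\section{Examples and counterexamples}

In the first two examples $g$ is any diffusion coefficient allowed by Assumption \ref{A1}.

\begin{Example}
Let $f(x)=h(x(-r))$ with $h$ Lipschitz. Suppose that $h(y)=-ay/|y|^2$ for large $|y|$, where $2a>\Lambda_1$. On segments with $D(x)\le|x(0)|^{1/2}$ we have $\langle f(x),x(0)\rangle\to-a$ as $|x(0)|\to\infty$. So (a) applies with $\alpha=0$, and the convergence is polynomial of any order below $(2a-\Lambda_1)/(2\Lambda)$.

Suppose instead that $d=1$, $|h(y)|\le K|y|+K'$ with $Kr<1$, and $yh(y)\le-|y|$ for large $|y|$. If $D(x)\le c|x(0)|$ with $c<1$, then $x(-r)$ and $x(0)$ have the same sign and comparable size. So (b) gives exponential convergence.
\end{Example}

\begin{Example}
Case (c) with $\alpha=1$ applies to $f(x)=-|x(0)|^2x(0)+a|x(-r)|^2x(-r)$ for $|a|<1$. It also applies to $f(x)=x(-r)-x(0)-h(x(0))$, where $h$ is Lipschitz and $\langle h(y),y\rangle/|y|\to\infty$, because $\langle x(-r)-x(0),x(0)\rangle\le|x(0)|\Delta(x)$. Both equations are exponentially ergodic.
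\end{Example}

The remaining examples prove Theorem \ref{T2}. Write $B=\sqrt\Lambda W$ and
\begin{equation}\label{f0}
f_0(x)=-\sigma x(0)(1\vee|x(0)|)^{\alpha-2}.
\end{equation}
For additive noise and Lipschitz drift, Girsanov's theorem shows that $P_{2r}(x,\cdot)$ charges every nonempty open set. Hence so does every invariant measure. A stationary sequence cannot tend to infinity with positive probability. So there is no invariant measure if $\P_x(\|X_{nr}\|\to\infty)>0$ for all $x$ in some nonempty open set.

\begin{Example}[Cases (i) and (ii)]
Put $k=\min(K/2,\eps/(16r))$ and $\delta=\min(r/2,\eps/(16K))$. Choose $M\ge1$ with $b\le k\wedge\frac12$ on $[M,\infty)$, and let $e(x)=x(0)/|x(0)|$. In case (i) put $Q=\Delta$ and $T=0$. In case (ii) put $Q=D-Kr$, and let $T(x)$ be the projection onto $e(x)^\perp$ of $(K-k)w/(1\vee|w|)$, where $w=x(0)-x(-\delta)$. Define
$$
\psi=\cl\bigl(4(Q-\ell(|x(0)|)+\eps)/\eps\bigr),\qquad
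f=\cl(|x(0)|-M)\,\bigl[\bigl(k\psi-(1-\psi)b(|x(0)|)\bigr)e+T\bigr].
$$
This drift is Lipschitz, is bounded by $K$, and satisfies the required condition $\VK$.

Let $z=|x(0)|$, $\ell=\ell(z)$ and $t\in[r,2r]$. We take $\ell$ and $z/\ell^2$ large, and $o(1)$ refers to this limit. (For $\alpha=1$, first take $\sigma$ small and then $z$ large.) Let $v=-e(x)$ in case (i), and let $v$ be a unit vector orthogonal to $e(x)$ in case (ii). Let $\mathcal E$ be the intersection of three independent events:
\begin{itemize}
\item $|B|\le1$ on $[0,t-r]$;
\item $\xi=B(t)-B(t-r)$ satisfies $\langle\xi,v\rangle\ge\ell-\eps/4$ and $|\xi-\ell v|\le1$;
\item on $[t-r,t]$, the path $B$ stays within distance $1$ of its linear interpolation.
\end{itemize}
Then $\P(\mathcal E)\ge c\ell^{-1}e^{-(\ell-\eps/4)^2/(2r\Lambda)}\ge c\ell^{-1}e^{c\ell}b(z)$.

On $\mathcal E$ we have $|X(s)-x(0)|\le C\ell$ for $s\in[0,t]$. Hence $|X(s)|=\langle X(s),e(x)\rangle+o(1)$ and $\ell(|X(t)|)=\ell+o(1)$. In case (i) this gives
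$$Q(X_t)\ge|X(t-r)|-|X(t)|\ge\ell-\eps/4-kr-o(1).$$
In case (ii), for $s\in[t-r+\delta,t]$ we have $X(s)-X(s-\delta)=(\delta\ell/r)v+O(1)$, so $\langle f(X_s),v\rangle\ge K-2k-o(1)$. Therefore
$$Q(X_t)\ge\langle X(t)-X(t-r),v\rangle-Kr\ge\ell-\eps/4-2kr-2K\delta-o(1).$$
In both cases $\psi(X_t)=1$ on $\mathcal E$.

Now let $\phi(y)=(1+|y|^2)^{-1}$ and $V(x)=\E_x\phi(X(r))$. The It\^o drift of $\phi(X(t))$ is $\phi(X(t))^2(-2\langle f(X_t),X(t)\rangle+O(1))$. Moreover, $|X(t)|\in[z/2,2z]$ outside an event of probability $Ce^{-cz^2}$. Integrating over $t\in[r,2r]$, we get
$$
P_rV(x)-V(x)\le z^{-3}\bigl(-c\ell^{-1}e^{c\ell}b(z)+Cb(z)+C/z\bigr)+Ce^{-cz^2}<0
$$
for all $z$ larger than some $z_0$. Since $f$ is bounded, $V_*:=\inf_{|x(0)|\le z_0}V(x)>0$, and $V(x)\to0$ as $|x(0)|\to\infty$. Thus $P_r(V\wedge V_*)\le V\wedge V_*$, with strict inequality on $\{V<V_*\}$. An invariant measure would vanish on this set, which has nonempty interior. So there is none.\qed
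\end{Example}

\begin{Example}[Case (iii)]
This refines \cite[Example 3.4]{BS}. Choose $c<c_1<Kr$ and $\delta>0$ with $Kr-2\delta>c_1$. Put $w(x)=(1\vee|x(0)|)^\beta$ and $F(x)=Kx(0)(1\vee|x(0)|)^{\beta-1}$, and define
$$\psi=\cl\bigl((D/w-c)/(c_1-c)\bigr),\qquad f=\psi F+(1-\psi)f_0.$$
The local Lipschitz constant of $\psi$ is $O(1/w)$, so $f$ is Lipschitz. It has the required properties. For large $z_0$ consider the open set
$$O=\bigl\{x:\ |x(0)|>z_0,\ \max_s|x(s)-x(0)-sF(x)|<\delta|x(0)|^\beta\bigr\}.$$
Let $x\in O$, $z=|x(0)|$, and suppose that $|B|\le\delta z^\beta/4$ on $[0,r]$. For $t\le r$, as long as $D(X_t)\ge c_1w(X_t)$, the drift is $F(X_t)=F(x)+o(z^\beta)$, and so $|X(t)-x(0)-tF(x)|\le\delta z^\beta/3$. This in turn gives $D(X_t)\ge(Kr-4\delta/3)z^\beta>c_1w(X_t)$. So these estimates hold on all of $[0,r]$, and they imply $X_r\in O$ and $|X(r)|\ge z+1$. The condition on $B$ fails with probability at most $C\exp(-z^{2\beta}/C)$. By the Markov property, $|X(nr)|\to\infty$ with probability at least $1-C\sum_{n\ge0}\exp(-(z_0+n)^{2\beta}/C)>0$.\qed
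\end{Example}

\begin{Example}[Case (iv)]
We make the solution follow a slowly expanding billiard path in a disc. Identify the first two coordinates with $\mathbb C$, and let $\Pi$ be the projection onto them. Choose $\vartheta\in(0,\pi)$ with $c<2\sin(\vartheta/2)<Kr$. Let $y^0$ be the piecewise linear path with $y^0(nr)=e^{in\vartheta}$, $n\in\mathbb Z$. Its speed is less than $K$, all its segments have norm $1$, and $\operatorname{Im}(\overline{y^0}\dot y^0)=r^{-1}\sin\vartheta$.

Convolve $y^0$ with a narrow smooth kernel and multiply by $e^{\mu t}$ with a small $\mu>0$. We obtain a smooth curve $y\colon\R\to\mathbb C\setminus\{0\}$ such that, for some $K_1<K$ and $c_1>c$,
$$
y(t+r)=e^{\mu r+i\vartheta}y(t),\quad \operatorname{Im}(\bar y\dot y)>0,\quad |\dot y(t)|\le K_1\|y_t\|,\quad |y(t)-y(t-r)|\ge c_1|y(t)|.
$$
The last inequality follows from the first identity. That identity also gives $|y(s)|\asymp\|y_s\|\asymp e^{\mu s}$ and makes all estimates below uniform in $s$.

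Let $\Gamma=\{y_s:s\in\R\}$ and $T_\delta=\{x:\dist(x,\Gamma)<\delta\|x\|\}$. The map $s\mapsto y_s$ is injective, since otherwise $y$ would be periodic. By compactness, the set of $s$ with $\|x-y_s\|<\delta\|x\|$ has diameter tending to $0$ as $\delta\to0$, uniformly in $x$. The map $(a,s)\mapsto ay(s)$, $a>0$, is a local diffeomorphism because $\operatorname{Im}(\bar y\dot y)>0$. So for small $\delta$ every $x\in T_\delta$ has a unique representation
$$\Pi x(0)=a(x)\,y(s(x))$$
with $(a(x),s(x))$ close to $(1,s)$ for those $s$. Locally, $(a(x),s(x))$ is a smooth function of $\Pi x(0)$ whose derivatives of order $j=1,2$ are $O(\|x\|^{-j})$.

Put $F(x)=a(x)\dot y(s(x))$. For small $\delta$ we have $|F(x)|\le K\|x\|$ and $D(x)>c|x(0)|$ on $T_\delta$. Define
$$\psi=\cl\bigl(2-3\dist(x,\Gamma)/(\delta\|x\|)\bigr),\qquad f=\psi F+(1-\psi)f_0,\qquad f(0)=0.$$
The local Lipschitz constant of $\psi$ is $O(1/\|x\|)$, so $f$ is Lipschitz. It has the required properties.

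Let $\|x-y_{s_0}\|<1$ with $s_0$ large. On $T_{\delta/3}$ the drift is $F$, which is the vector field $\partial_s$ in the coordinates $(a,s)$. By It\^o's formula, while $X_t\in T_{\delta/3}$, the process $\zeta(t)=(a(X_t)-1,\,s(X_t)-s_0-t)$ has drift $O(\|X_t\|^{-2})$ and diffusion coefficient $O(\|X_t\|^{-1})$, and $(I-\Pi)X$ is a Brownian motion. Stop when $|\zeta(t)|+e^{-\mu(s_0+t)}|(I-\Pi)X(t)|$ reaches a small fixed level $\delta'$. Until then $\|X_t-y_{s_0+t}\|\le C\delta'e^{\mu(s_0+t)}$, so $X_t$ stays in $T_{\delta/3}$. Since $\int_0^\infty e^{-2\mu(s_0+t)}dt\to0$ as $s_0\to\infty$, Doob's inequality shows that with positive probability we never stop. On that event $\|X_t\|\to\infty$.\qed
\end{Example}

\begin{Example}[Case (v)]
For $d\ge2$ use (iv) with $K>2/r$. Let $d=1$, $\delta=r/5$ and $c<c_1<c_2<2$. Take $L\delta$ slightly larger than $\pi/2$. The rightmost characteristic roots of $\dot y(t)=-Ly(t-\delta)$ are then a simple pair $\mu\pm i\nu$, with $\mu>0$ small and $\nu$ close to $\pi/(2\delta)$. The fundamental solution and its derivative are $O(e^{\mu t})$ \cite{HV}. The solution $y(t)=e^{\mu t}\cos\nu t$ satisfies $D(y_t)\ge2e^{\mu(t-r)}\ge c_2\|y_t\|$. Define the Lipschitz drift
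$$f=-\psi Lx(-\delta)+(1-\psi)f_0,\qquad \psi=\cl\bigl((D(x)/\|x\|-c)/(c_1-c)\bigr),\qquad f(0)=0.$$
It satisfies $\VK(cz,\infty)$. Let $Y$ solve $dY=-LY(t-\delta)dt+dB$ with $\|Y_0-Ry_0\|<1$. Variation of constants and integration by parts give
$$|Y(t)-Ry(t)|\le Ce^{\mu t}\bigl(1+\sup_{s\ge0}e^{-\mu s/2}|B(s)|\bigr).$$
For large $R$, with positive probability, $D(Y_t)>c_1\|Y_t\|$ for all $t$ and $\|Y_t\|\to\infty$. On this event $Y$ coincides with the solution of \eqref{sfde}.\qed
\end{Example}

\section{Proof of Theorem \ref{T1}}

Throughout this section $h=2r$.

\subsection{General tools}

Multiply $f$ by $\cl(R+1-\|x\|)$, and compose $g$ with the radial retraction onto $\{\|x\|\le R\}$. The new coefficients satisfy the inequalities of Assumption \ref{A1} globally, with constants depending on $R$. Such an equation has a unique strong solution, which is Markov; see \cite{RS} and \cite[Proposition 4.1]{BS}. Letting $R\to\infty$, we see that \eqref{sfde} has a unique strong solution up to an explosion time, and that it is Markov if it does not explode.

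We use the following form of Harris' theorem. For a complete separable metric it is \cite[Theorem 2.1]{Bu}. For the discrete metric it is \cite[Theorems 1.13 and 1.15]{K}, in the form used in \cite[Proposition 4.3]{BS}.

\begin{Proposition}\label{harris}
Let $P$ be a Markov kernel on $\C$. Let $\rho\le1$ be either a complete metric generating the topology of $\C$ or the discrete metric. Suppose that $PV\le V-\Psi(V)+C$, where $V\ge0$ is measurable and $\Psi$ is concave, differentiable and increasing to infinity, with $\Psi(0)=0$. Suppose that $W_\rho(P(x,\cdot),P(y,\cdot))\le\rho(x,y)$ for all $x,y$, and that on each sublevel set of $V$ this holds with a factor less than $1$ on the right. Then $P$ has a unique invariant measure $\pi$, and for each $\gamma\in(0,1)$ there are $C,c>0$ such that
$$
W_\rho(P^n(x,\cdot),\pi)\le C(1+V(x))\,\Psi(\Phi^{-1}(cn))^{-\gamma},\qquad\text{where }\Phi(v)=\int_1^v\frac{ds}{\Psi(s)}.
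$$
\end{Proposition}

The next lemma collects the estimates on the noise. We also use it conditionally on $\F_t$.

\begin{Lemma}\label{noise}
Let $G$ be a continuous $\R^n$-valued martingale on $[0,T]$ with $d\langle G\rangle\le\Lambda I\,dt$. Call an interval $I$ \emph{$v$-steep} if $|I|\le r$ and $\diam G(I)\ge v$. Let $v\ge2$ and $\delta\in(0,r)$. The following bounds are uniform in $G$ and $v$.
\begin{itemize}
\item[\rm(i)] A $v$-steep interval exists with probability at most $Cv^Ce^{-v^2/(2r\Lambda)}$.
\item[\rm(ii)] If $n=1$, two $v$-steep intervals with $|I_1\cap I_2|\le r-\delta$ exist with probability at most $Ce^{-(1+c)v^2/(2r\Lambda)}$.
\item[\rm(iii)] The maximal number of non-overlapping intervals with $\diam G(I)\ge1$ has bounded exponential moments of every order.
\item[\rm(iv)] For $\nu\ge1$, $\ \E\sup_{t\le T}\bigl|\int_0^te^{-\nu(t-s)}dG(s)\bigr|\le C(n,T)\sqrt\Lambda\,\nu^{-1/3}$.
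\end{itemize}
\end{Lemma}

\begin{proof}
Round all times to a grid of mesh $v^{-5}$. By the exponential martingale inequality, outside an event of probability $Cv^5e^{-cv^3}$ this changes the values of $G$ by at most $1/v$.

For (i), take a $1/v$-net of the unit sphere. A steep interval yields grid points $s,t$ with $|t-s|\le r+v^{-5}$ and a point $e$ of the net with $\langle G(t)-G(s),e\rangle\ge v-3/v$. There are at most $Cv^C$ choices, and each has probability at most $Ce^{-v^2/(2r\Lambda)}$.

For (ii), a signed sum of two rounded increments is at least $2v-4/v$. For fixed endpoints and signs, this sum is the terminal value of a martingale with quadratic variation at most $\Lambda(2r+2(r-\delta)+Cv^{-5})$. A union bound finishes the proof.

For (iii), let $T_0=0$, and let $T_{j+1}$ be the first time $t$ with $\diam G([T_j,t])=1$. Doob's inequality gives $\P(T_{j+1}-T_j\le s\mid\F_{T_j})\le Cs$. Hence $\P(T_j\le T)\le e^{\nu T}(C/\nu)^j$ for every $\nu>0$.

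In (iv) the integral equals $e^{-\nu t}(G(t)-G(0))+\nu\int_0^te^{-\nu(t-s)}(G(t)-G(s))\,ds$. This is at most $C\nu^{-1/3}$ times the $\frac13$-H\"older seminorm of $G$, whose mean is at most $C(n,T)\sqrt\Lambda$ by Kolmogorov's criterion.
\end{proof}

\subsection{A dominating process}

Let $\chi(y)=|y|$ for $|y|\ge1$ and $\chi(y)=(3+6|y|^2-|y|^4)/8$ otherwise. Then $\chi\in C^2$, $|y|\le\chi(y)\le1\vee|y|$ and $|\nabla\chi|\le1$. Put
$$
Z(t)=\chi(X(t)),\qquad G(t)=\int_0^tg(X_s)\,dW(s),\qquad N(t)=\int_0^t\langle\nabla\chi(X(s)),dG(s)\rangle,
$$
with $G$ and $N$ kept constant after a possible explosion. We have $d\langle N\rangle=a(t)\,dt$ with $0\le a\le\Lambda\wedge\Lambda_1$. By It\^o's formula, $dZ=\mu(t)\,dt+dN$, where $|\mu(t)|\le|f(X_t)|+C_0$ with $C_0=C_0(d,\Lambda)$, and
\begin{equation}\label{mu}
\mu(t)=\frac{\langle f(X_t),X(t)\rangle}{Z(t)}+\frac{|g(X_t)|^2-a(t)}{2Z(t)}\qquad\text{if }|X(t)|\ge1.
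\end{equation}
For an interval $I$, let $\omega(I)=\max(\diam G(I),\diam N(I))$.

We fix parameters in the following order. If $\alpha>0$, let $\lambda=1/\Lambda$ and $\theta=3/4$. If $\alpha=0$, take $p\in(2,2+2k_*)$, let $\lambda=p/\sigma$, and choose $\theta<1$ with $\Lambda_1+(p-2)\Lambda<2\sigma\theta$. Put
$$
H(z)=\lambda\int_1^zb(y)\,dy,\quad \phi=e^H,\quad u=\ell+\eps/2,\quad A=1+2r(K+C_0+1)+2Kr/\eps.
$$
In case (a$'$), put also $\delta=\min(r/2,\eps/(8K))$. Next choose a small $b_0\in(0,1)$; if $\alpha=1$, this is $\sigma_0$. Finally choose a large $R_0\ge2M$ with $b\le b_0$ on $[R_0,\infty)$. In particular, we arrange that $rb_0\le\eps/4$ and that for $z\ge R_0$
\begin{equation}\label{small}
Kr+3\le u(z)\le z/A,\qquad \lambda Ab(z)u(z)\le b(z)^{1/2},\qquad \sup_{z/2\le y\le2z}|\ell(y)-\ell(z)|\le\eps/4.
\end{equation}
The last inequality holds because $|\ell(y)^2-\ell(z)^2|\le2r\Lambda\log2$ and $\ell(z)$ is large.

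Define a right-continuous process $U\ge R_0$ as follows. For $t\le0$, let $U(t)=R_0+3A(1+\|x\|)$. Between its jumps, $U$ solves
\begin{equation}\label{U}
dU=\Bigl(-\theta b(U)+\frac{\Lambda_1-a(t)}{2U}\Bigr)dt+dN+dL,
\end{equation}
where $L$ is the Skorokhod reflection term at $R_0$. The drift is Lipschitz in $U$ and lies in $[-b_0,1]$, so this equation has a unique pathwise solution. If $\tau$ is the last jump time (initially $\tau=0$), the next jump occurs at the first $t>\tau$ at which one of the following holds.
\begin{itemize}
\item[(J1)] $\omega([\tau\vee(t-r),t])\ge u(U(t-))$.
\item[(J2)] (Only in case (a$'$).) The interval $[\tau\vee(t-2r),t]$ contains two intervals that are $(u(U(t-))-Kr-1)$-steep for $G$ and overlap in length at most $r-\delta$.
\end{itemize}
At that time $U$ jumps upwards by $Au(U(t-))$. Between consecutive jumps $\omega\ge1$, so the jumps do not accumulate.

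Let $J(s,t]$ be the sum of the jumps in $(s,t]$, and let $0\le s\le t\le s+r$. Cut $[s,t]$ at the jump times. On a piece that ends with a jump, $\omega$ is at most the size of that jump divided by $A$. On the remaining piece it is at most $u(U(t))$. Thus
\begin{equation}\label{osc}
\omega([s,t])\le u(U(t))+J(s,t]/A.
\end{equation}
Since $U(t)-U(s)\ge J(s,t]-\omega([s,t])-rb_0$, we obtain
\begin{equation}\label{raz}
\sup_{t-r\le s\le t}U(s)\le U(t)+\ell(U(t))+3\eps/4.
\end{equation}

\begin{Lemma}\label{dom}
The solution does not explode, and $|X(t)|\le Z(t)<U(t)$ for all $t\ge-r$.
\end{Lemma}

\begin{proof}
Since $U$ is locally bounded, it suffices to prove the inequality before explosion. Suppose that $t$ is the first time with $Z(t)\ge U(t)$. As $U$ jumps only upwards, $t>0$ is not a jump time and $|X(t)|=Z(t)=U(t)=:z$. We claim that
\begin{equation}\label{good}
\Delta(X_t)<\ell(z)+\eps,\qquad D(X_t)<\kappa(z).
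\end{equation}
Below, $o(1)$ refers to $R_0\to\infty$. The first inequality follows from \eqref{raz}. So does the second in case (c), since $D(X_t)\le2\|X_t\|=(2+o(1))z$.

For the other cases, let $s_0\in[0,t]$ and let $F$ bound $|f(X_s)|$ on $[s_0,t]$. Subtracting the equations for $U$ and $Z$ gives
\begin{equation}\label{gap}
U(s_0)-Z(s_0)+J(s_0,t]\le(t-s_0)(F+C_0+1).
\end{equation}
Note also that $U(0)-Z(0)\ge A(1+D(x))$.

\emph{Case (b).} Take $s_0=(t-r)_+$. Two applications of \eqref{raz} allow us to take $F=(K+o(1))z^\beta$. By \eqref{osc} and \eqref{gap},
$$
D(X_t)\le D(x)\mathbf 1_{t<r}+rF+\omega([s_0,t])\le rF+u(z)+\frac{r(F+C_0+1)}A.
$$
The right side is $(Kr+Kr/A+o(1))z^\beta<\kappa(z)$.

\emph{Cases (a) and (a$'$).} Take $s_0=(t-2r)_+$ and $F=K$. The initial gap and every jump are at least $A>2r(K+C_0+1)$. So \eqref{gap} forces $t>2r$ and $J(t-2r,t]=0$. By \eqref{osc}, $D(X_t)\le Kr+u(z)$, which settles (a).

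In case (a$'$), \eqref{osc} and \eqref{raz} give $|X(s)-X(t)|=o(z)$ on $[t-2r,t]$. On this interval, therefore, $X$ keeps its sign, $Z=|X|\ge z/2\ge M$, and \eqref{mu} has no second term. Call $s\in[t-r,t]$ \emph{exceptional} if $D(X_s)>\ell(Z(s))+\eps$. For such $s$, the interval $[s-r,s]$ is $(u(z)-Kr-1)$-steep for $G$, by \eqref{small}. Since (J2) fails at time $t$, all exceptional times lie in an interval of length $\delta$. At the other times $\VK$ gives $\mu(s)\le0$. Using also $Z\le U$, we get for $s\in[t-r,t]$
$$
Z(t)-N(t)-K\delta\le Z(s)-N(s)\le U(s)-N(s)\le Z(t)-N(t)+rb_0.
$$
Hence $D(X_t)\le u(z)+K\delta+rb_0<\ell(z)+\eps$. This proves \eqref{good}.

The inequalities \eqref{good} are strict, so $\VK$ applies to $X_s$ for all $s$ close to $t$. By \eqref{mu} and \eqref{U}, the drift of $U-Z$ at such times is at least
$$
b(Z(s))-\theta b(U(s))-\tfrac12\Lambda_1\,|U(s)^{-1}-Z(s)^{-1}|.
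$$
As $s\to t$, this tends to $(1-\theta)b(z)>0$. So $U-Z$ increases just before $t$. This is impossible, because $U-Z$ is positive before $t$ and vanishes at $t$.
\end{proof}

\subsection{The Lyapunov function}

Write $\E_t$ for conditional expectation given $\F_t$, and put $S(t)=\E_t\phi(U(t+h))$. Looking one step ahead ensures that the jumps we have to estimate are caused only by noise after time $t$.

\begin{Lemma}\label{drift}
For $t\ge0$ put $z=U(t)$ and $I=[t,t+2h]$. With constants independent of $x$ and $t$,
\begin{equation}\label{moments}
\E_t\sup_IU\le Cz,\qquad c\phi(z)\le S(t)\le\E_t\sup_I\phi(U)\le C\phi(z),
\end{equation}
\begin{equation}\label{Sdrift}
\E_tS(t+h)\le S(t)-c\,b(z)^2\phi(z)+C.
\end{equation}
\end{Lemma}

\begin{proof}
In this proof constants do not depend on $b_0$ or $R_0$, nor on $\sigma$ if $\alpha=1$. The only exception is the additive constant in \eqref{Sdrift}.

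Let $Q-1$ be the maximal number of non-overlapping subintervals of $I$ with $\omega\ge1$. By Lemma \ref{noise}(iii) applied to $(G,N)$, all conditional exponential moments of $Q$ are bounded. We have $\omega(I)\le Q$, and $U$ has at most $Q$ jumps in $(t,t+2h]$. By Skorokhod's formula, $L$ increases on $I$ by at most $\omega(I)+2h$. Hence $z-CQ\le U(s)\le z+CQ+J(t,s]$ on $I$.

Let $z_0=z+CQ$ and $z_{j+1}=z_j+Au(z_j)$. Since $u$ is nondecreasing, $U\le z_j$ as long as at most $j$ jumps have occurred. By \eqref{small}, $z_{j+1}\le2z_j$ and $H(z_{j+1})\le H(z_j)+b(z)^{1/2}$. Also $H'\le b^{1/2}\le1$ on $[R_0,\infty)$. So on $I$
\begin{equation}\label{crude}
U\le2^Q(z+CQ),\qquad -CQ\le H(U)-H(z)\le Cb(z)^{1/2}Q.
\end{equation}
This proves \eqref{moments}. It also shows that $\int\phi'(U)\,dN$ is a true martingale on $I$.

By It\^o's formula and the choice of $\lambda$ and $\theta$, the drift of $\phi(U)$ is
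$$
\lambda b(U)\phi(U)\Bigl[-\theta b(U)+\frac{\Lambda_1}{2U}+\frac a2\Bigl(\lambda b(U)+\frac{\alpha-2}U\Bigr)\Bigr]\le-c\,b(U)^2\phi(U).
$$
Indeed, for $\alpha=0$ the bracket equals $(\Lambda_1+(p-2)a-2\sigma\theta)/(2U)$. For $\alpha>0$ it is at most $-b(U)/4+\Lambda_1/(2U)\le-b(U)/8$. Therefore
\begin{equation}\label{ito}
\E_tS(t+h)-S(t)\le-c\,\E_t\int_{t+h}^{t+2h}b(U)^2\phi(U)\,ds+\E_t\mathcal R,
\end{equation}
where $\mathcal R$ is the increase of $\phi(U)$ on $(t+h,t+2h]$ due to reflection and jumps. By \eqref{crude}, $\mathcal R\le\phi(z)e^{CQ}$. This proves \eqref{Sdrift} for $z\le2R_0$.

Let $z>2R_0$. Write $b=b(z)$ and $\ell=\ell(z)$, and let $\mathcal E=\{Q\le3\log(1/b)\}$. Then $\P(\mathcal E\mid\F_t)\ge1/2$ and
$$\E_t\mathcal R\mathbf 1_{\mathcal E^c}\le Cb^3\phi(z).$$
On $\mathcal E$ we have $Q\le C\ell^2$. Since $\ell(2z)^3=o(z)$, it follows that $z/2<U<2z$ on $I$, so there is no reflection. Moreover $|H(U)-H(z)|\le1$ on $I$, by \eqref{crude} and because $H'\le2\lambda b$ on $[z/2,\infty)$. Thus on $\mathcal E$ the integral in \eqref{ito} is at least $cb^2\phi(z)$. Each jump increases $\phi(U)$ by at most $Cb\ell\phi(z)$, so $\mathcal R\le Cb\ell^3\phi(z)$.

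On $\mathcal E$, \eqref{small} shows that a jump in $(t+h,t+2h]$ requires one of two events. Either $I$ contains an $(\ell+\eps/4)$-steep interval for $G$ or $N$, or it contains two $(\ell-Kr-1)$-steep intervals as in (J2). Since $e^{-\ell^2/(2r\Lambda)}=b$, Lemma \ref{noise}(i),(ii) bounds their conditional probability by $C\ell^Ce^{-c\ell}b$. Altogether,
$$
\E_t\mathcal R\le Cb^2\phi(z)\bigl(\ell^Ce^{-c\ell}+b\bigr).
$$
If $b_0$ is small, then $\ell$ is large, and this is at most half of the negative term in \eqref{ito} in absolute value.
\end{proof}

Choose a concave differentiable increasing function $\Psi$ with $\Psi(0)=0$ and $\Psi'\le1/2$ such that, for large $v$,
$$
\Psi(v)=cv(\log v)^{2-2/\alpha}\quad(\alpha>0),\qquad \Psi(v)=cv^{1-2/p}\quad(\alpha=0).
$$
Then $\Psi(\phi(z))\asymp b(z)^2\phi(z)$ for large $z$. If $c$ is small, Lemma \ref{drift} gives
$$
\E_tS(t+h)\le\Gamma(S(t)),\qquad\text{where }\Gamma(v)=v-\Psi(v)+C.
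$$
The process $S$ is not a function of $X_t$. A Snell envelope argument removes this defect.

\begin{Lemma}\label{lyap}
There is a measurable $V\colon\C\to[0,\infty)$ with $P_hV\le V-\Psi(V)+C$ and
$$
V(x)\ge c\,\phi(1\vee\|x\|),\qquad \sup_{0\le s\le h}P_sV(x)\le C\phi\bigl(C(1+\|x\|)\bigr).
$$
\end{Lemma}

\begin{proof}
Let $V_0(x)=c\phi(1\vee\|x\|)$. By Lemma \ref{dom}, \eqref{raz} and \eqref{small}, $\phi(1\vee\|X_t\|)\le e\,\phi(U(t))$. So $V_0(X_t)\le S(t)$ if $c$ is small. The function $\Gamma$ is continuous, strictly increasing and unbounded. Set $\Gamma^{-1}=0$ on $[0,\Gamma(0)]$, and define
$$V_{n+1}=\max\bigl(V_0,\Gamma^{-1}(P_hV_n)\bigr).$$
This sequence is nondecreasing. Suppose that $V_n(X_t)\le S(t)$ a.s.\ for each $t$ and each initial condition. Then
$$P_hV_n(X_t)=\E_tV_n(X_{t+h})\le\Gamma(S(t)),$$
so $V_{n+1}(X_t)\le S(t)$ as well. Hence $V=\lim V_n$ satisfies $V(X_t)\le S(t)$, and \eqref{moments} gives the upper bound. Finally, $P_hV\le\Gamma(V)$ by monotone convergence.
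\end{proof}

\subsection{Coupling and conclusion}

The first part of the next proof uses the generalized coupling of \cite{HMS,BKS,KS}. A weighted metric compensates for the growth of the Lipschitz constants.

\begin{Lemma}\label{coupling}
There is a complete metric $\rho\le1$ generating the topology of $\C$, with $\rho(x,y)\ge c(\|x-y\|\wedge1)$, such that
$$W_\rho(P_h(x,\cdot),P_h(y,\cdot))\le\tfrac12\rho(x,y)\quad\text{whenever }\rho(x,y)<1.$$
The supremum of $W_\rho(P_h(x,\cdot),P_h(y,\cdot))$ over $x,y$ in any bounded set is less than $1$. If $g(x)$ is a function of $x(0)$, the last assertion also holds for $d_{TV}$.
\end{Lemma}

\begin{proof}
The map $\Theta x=(1+\|x\|)^{4q}x$ is a homeomorphism of $\C$. Let $\varrho(x,y)=\|\Theta x-\Theta y\|$. Suppose that $x\ne y$ and $\|x\|\ge\|y\|$, and put $w=1+\|x\|$, $\delta=\|x-y\|$ and $s=\delta w^{4q}$. The triangle inequality gives
$$s/2\le\varrho(x,y)\le(1+4q)s.$$
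We take $\rho=1\wedge n\varrho^\gamma$, with $\gamma=1/(200(q+1))$ and a large constant $n$. If $\rho(x,y)<1$, then $s\le2n^{-1/\gamma}$ is small.

Put $R=ws^{-\gamma}$ and $\nu=w^{3q}s^{-1/2}$. Let $X$ start from $x$, and let $Y$ solve
$$
dY=\bigl(f(Y_t)+\nu(X(t)-Y(t))\mathbf 1_{t\le\tau}\bigr)dt+g(Y_t)\,dW,\qquad Y_0=y.
$$
Here $\tau$ is the minimum of $h$ and the first time at which $|X|=R$ or $|X-Y|=2\delta$. Up to $\tau$, the pair $(X,Y)$ solves an SFDE with locally one-sided Lipschitz coefficients, so it exists by \cite{RS}. The process $Y$ solves \eqref{sfde} driven by $W$ plus a drift bounded by $CR^q\nu\delta$. By Girsanov's theorem and Pinsker's inequality, the total variation distance between the law of $Y_h$ and $P_h(y,\cdot)$ is at most $CR^q\nu\delta=Cs^{1/2-\gamma q}\le Cs^\gamma$.

For $t\le\tau$ we have
$$d|X-Y|^2\le(-2\nu|X-Y|^2+CR^q\delta^2)\,dt+dm,$$
where $m$ is a martingale with $d\langle m\rangle\le CR^q\delta^4dt$. By Lemma \ref{noise}(iv), there is a random variable $\Xi\ge0$ such that
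$$
|X(t)-Y(t)|^2\le\delta^2(e^{-2\nu t}+\Xi)\quad(t\le\tau),\qquad \E\Xi\le CR^q\nu^{-1/3}=Cs^{1/6-\gamma q}.
$$
By Lemma \ref{dom} and \eqref{moments}, $\P(\sup_{[0,h]}|X|\ge R)\le Cs^\gamma$. So outside an event of probability $Cs^\gamma$ we have $\sup_{[0,h]}|X|<R$ and $\Xi\le s^{1/12}$. Then $\tau=h$ and $\|X_h-Y_h\|\le2\delta s^{1/24}$, which gives $\varrho(X_h,Y_h)\le CR^{4q}\delta s^{1/24}\le Cs^{1+1/50}$. Therefore
$$
W_\rho(P_h(x,\cdot),P_h(y,\cdot))\le Cns^{\gamma+\gamma/50}+Cs^\gamma\le C(n^{-1/50}+n^{-1})\rho(x,y).
$$
For large $n$ this proves the first assertion.

Now fix $R\ge1$ and $\nu\ge0$. For $\|x\|\le R$, let $dY=-\nu Y(t)\,dt+g(Y_t)\,dW$ with $Y_0=x$. On the ball of radius $R+1$, the drifts of $X$ and $Y$ are bounded and $g$ has a bounded right inverse. Girsanov's theorem and the Cauchy--Schwarz inequality give, for every Borel set $E\subset\C$,
\begin{equation}\label{girs}
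\P\bigl(Y_h\in E,\ \sup\nolimits_{[0,h]}|Y|<R+1\bigr)\le C(R,\nu)\,P_h(x,E)^{1/2}.
\end{equation}
Let $E$ be a ball about $0$ of $\rho$-diameter at most $1/2$. By Lemma \ref{noise}(iv), the left side is at least $1/2$ for large $\nu$. So $P_h(x,E)$ is bounded below on $\{\|x\|\le R\}$, and the independent coupling proves the second assertion.

Finally, let $g(x)$ be a function of $x(0)$, and take $\nu=0$. Then $Y$ is a diffusion whose coefficients are Lipschitz and uniformly elliptic on the ball of radius $R+1$. Kill it on leaving this ball. Its transition density at time $r$ is bounded below when both arguments lie in the ball of radius $R$ \cite{Ar}. By the Markov property at time $r$, the left side of \eqref{girs} is at least $\mathsf m(E)$, where $\mathsf m$ is a nonzero measure independent of $x$. Hence, for $\|x\|,\|y\|\le R$,
$$
P_h(x,E)-P_h(y,E)=1-P_h(x,E^c)-P_h(y,E)\le1-c\bigl(\mathsf m(E^c)^2+\mathsf m(E)^2\bigr)\le1-c\,\mathsf m(\C)^2/2.\qedhere
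$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Global existence was shown in Lemma \ref{dom}. The sublevel sets of $V$ are bounded. By Lemmas \ref{lyap} and \ref{coupling}, Proposition \ref{harris} applies to $P_h$ with the metric $\rho$. If $g(x)$ is a function of $x(0)$, it also applies with the discrete metric. Let $\pi$ be the unique invariant measure of $P_h$. Each $\pi P_s$ is invariant for $P_h$ and so equals $\pi$. Thus $\pi$ is the unique invariant measure of \eqref{sfde}.

For $t=nh+s$ with $s\in[0,h)$, integrate the bound of Proposition \ref{harris} against $P_s(x,\cdot)$ and use Lemma \ref{lyap}. For every $\gamma\in(0,1)$ we get
$$
\mathcal W(P_t(x,\cdot),\pi)\le C\phi\bigl(C(1+\|x\|)\bigr)\,\Psi(\Phi^{-1}(cn))^{-\gamma},
$$
and likewise for $d_{TV}$ when $g(x)$ is a function of $x(0)$.

If $\alpha>0$, the right side is at most $C\exp(C\|x\|^\alpha-ct^{\alpha/(2-\alpha)})$. The left side is at most $1$, so we may raise this bound to any power in $(0,1)$. This gives (i). If $\alpha=0$, the right side is at most $C(1+\|x\|)^p(1+t)^{-\gamma(p/2-1)}$. Taking $p$ close to $2+2k_*$ and $\gamma$ close to $1$ gives (ii).
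\end{proof}

\end{document}
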